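\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}
\title{Rigorous low-temperature phase boundary of the mixed spin-1 and
spin-3/2 Ising ferrimagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low-temperature phase boundary of the mixed spin-$1$ and spin-$3/2$ Ising
ferrimagnet on the square lattice is determined by percolation methods and
correlation inequalities. For a uniform single-ion anisotropy $D\le-2|J|$, the
Gibbs state is proved to be unique at every positive temperature. Just above
this value, the ordered temperatures form a single interval. The reentrance
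predicted by cluster variational theory is thereby excluded. The critical
temperature obeys $k_BT_c=(D+2|J|)/\mu_*$ up to an exponentially small
correction, where $0<\mu_*<\infty$ is the ordering threshold of a confined
square-ice model. The results hold for every mixture of an integer and a
half-odd-integer spin, with $\mu_*$ depending only on the smaller spin, and
they extend to the honeycomb lattice. The order of the transition is not
determined.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The mixed spin-1 and spin-3/2 Ising model is a standard model of a ferrimagnet
with compensation points. On the square lattice, approximate theories disagree
about its behavior near the anisotropy $D=-2|J|$. Mean field theory
\cite{abub} and effective field theory \cite{bobak} give a tricritical point.
Cluster variational theory (CVT) \cite{tucker} gives a reentrant boundary and a
first-order line inside the ordered phase. \v{Z}ukovi\v{c} and Bob\'ak
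\cite{zb} found none of these features in Monte Carlo (MC) simulations, with
finite-size scaling carried down to $k_BT/|J|=0.1$. They obtained a
single-valued second-order boundary ending at $D=-2|J|$. Later simulations
agree \cite{silva}, and similar numerical results exist for the mixed spin-1/2
and spin-1 model \cite{selke}. Simulations cannot exclude features at lower
temperatures, however. Ground-state energies do not exclude them either,
because the point $D=-2|J|$ has a macroscopic degeneracy from which order could
be selected by entropy.

The closest rigorous results concern equal spins on the two sublattices.
Gunaratnam, Krachun and Panagiotis \cite{gkp} analyzed the phase diagram of the
Blume--Capel model. Mihailescu and Peled \cite{mp} proved that an
integer-valued surface confined between two walls has a unique Gibbs state at
all temperatures in two dimensions. This covers equal integer spins for
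$D\le-2|J|$ and in a temperature-dependent margin above that value. We know of
no corresponding theorem for the mixed spin-1 and spin-3/2 model, and of no
derivation of the law by which its critical temperature vanishes.

The purpose of this paper is to answer four questions with proofs. (1) Can the
system order at any temperature when $D\le-2|J|$? (2) Can it enter and leave
the ordered phase repeatedly when $D$ is slightly larger? (3) How does $T_c$
tend to zero? (4) How do the answers depend on the spin values?

Several ideas come from earlier work. The comparison of two independent samples
is due to van den Berg \cite{vdb}. Its combination with planar non-coexistence
and with a symmetry exchanging the sublattices is used for unconfined surfaces
in \cite{sheffield,cpst}. Comparison with a model lacking one extreme level
appears in \cite{mp}, and comparison of partial derivatives goes back to
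\cite{ag}. The new ingredients are an induction on the number of levels, based
on a shift of the spins by one half, and derivative bounds that stay uniform as
$T\to0$.

\section{Model and methods}

We consider the Hamiltonian
\begin{equation}
H=-J\sum_{(i,j)}S_i^AS_j^B-D\sum_i(S_i^A)^2-D\sum_j(S_j^B)^2,\qquad J<0,
\end{equation}
where $A$ and $B$ are the two sublattices of $\Z^2$ and the first sum runs over
nearest neighbors. The spin lengths are $s_A\in\{\frac12,\frac32,\dots\}$ and
$s_B\in\{1,2,\dots\}$. The model of \cite{zb} has $s_A=\frac32$ and $s_B=1$.
Put $s=\min(s_A,s_B)$. Let $Y$ be the sublattice with spin length $s$, and $X$
the other one.

Define heights $h_x=S_x^A$ on $A$ and $h_x=-S_x^B$ on $B$, and set
\begin{equation}
K=\frac{|J|}{k_BT},\qquad \eps=e^{-K},\qquad \mu=\frac{D+2|J|}{k_BT}.
\end{equation}
Since every site has four neighbors,
$-H/k_BT=-\frac K2\sum_{(x,y)}(h_x-h_y)^2+\mu\sum_xh_x^2$. The Boltzmann weight
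is therefore proportional to
\begin{equation}\label{weight}
\prod_{(x,y)}\eps^{\,n(h_x-h_y)}\prod_xe^{\mu h_x^2},\qquad
n(t)=\tfrac12\left(t^2-\tfrac14\right).
\end{equation}
Neighboring heights differ by a half-odd integer, so $n$ takes the values
$0,1,3,\dots$. With $0^0=1$, Eq.~(\ref{weight}) also makes sense at $\eps=0$.
All neighboring heights then differ by exactly $\frac12$. This is the height
function of square ice, confined to $|h_x|\le s+\frac12$ and weighted by
$e^{\mu h_x^2}$. It depends on the spin lengths only through $s$.

For $\eps>0$ and arbitrary single-site weights we use the standard consequences
of the FKG inequality \cite{fkg,fv}. Finite-volume Gibbs measures are
positively associated and increase stochastically with the boundary values.
There are maximal and minimal Gibbs states $\pi^+$ and $\pi^-$, and the Gibbs
state is unique if and only if their single-site means agree.

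To define the order parameter, take a torus of even side $\ell$ and multiply
(\ref{weight}) by $\exp(b\sum_{y\in Y}h_y)$, with $0<b\le1$. Let $O$ be the
spatial average of $h$ over $Y$, and put
\begin{equation}\label{order}
m(\eps,\mu)=\lim_{b\downarrow0}\limsup_{\ell\to\infty}\av O,\qquad
\mu_c(\eps)=\inf\{\mu:m(\eps,\mu)>0\}.
\end{equation}
For $\eps>0$, the usual identification of the right derivative of the pressure
\cite[Ch.~3]{fv} gives $m=\pi^+(h_y)$ for $y\in Y$. If $m=0$, then $\pi^+$ and
$\pi^-$ agree on $Y$. They then agree everywhere, since the heights on $Y$
determine the conditional law on $X$. Thus $m=0$ means that the Gibbs state is
unique, and $m>0$ means ferrimagnetic order.

We also need the Griffiths--Ginibre inequalities. Let $\mathcal C$ consist of
the nonnegative combinations of products of functions $f(|h_x|)$ and
$\sgn(h_x)f(|h_x|)$, with $f$ nonnegative and nondecreasing. Call a finite
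system \emph{ferromagnetic} if its weight is $e^{G_0}\prod_x\rho_x(|h_x|)$ with
$G_0\in\mathcal C$ and $\rho_x\ge0$. For $\eps>0$ this includes (\ref{weight})
with nonnegative fields or boundary values. The property survives the deletion
of bond factors and any restriction of individual values $|h_x|$. Write
$\av{F;G}=\av{FG}-\av F\av G$. For a ferromagnetic system and
$F,G\in\mathcal C$, the following hold.
\begin{itemize}
\item[(G1)] $\av F\ge0$ and $\av{F;G}\ge0$ \cite{ginibre}.
\item[(G2)] Multiplying the weight by $e^G$ does not decrease $\av F$. By a
limit, neither does conditioning a product of signs of nonzero heights to be
$+1$.
\item[(G3)] The mean of $F$ given $|h_z|=t_z$ for $z$ in a set $R$ is
nondecreasing in each $t_z$. Imposing upper bounds on the $|h_z|$ does not
increase $\av F$.
\item[(G4)] If $E$ is an increasing event in the variables $(|h_z|)_{z\in R}$,
then
\[
0\le\av{F;\one_E}\le\sum_{z\in R}\av{F;h_z^2}.
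\]
\end{itemize}
Property (G2) follows from (G1) by differentiation. For (G3), apply (G1) with
$G=\one\{|h_z|\ge t\}$ one site at a time; for its first statement, restrict
$|h_z|$ to two values beforehand. For (G4), fix all absolute values except two
and restrict each of these to two values. Then (G1) gives the FKG lattice
condition for $|h|$ (compare \cite{lo}). Together with (G3), this yields
$\av{F;f}\ge0$ for every nondecreasing function $f$ of $|h|$. Both $\one_E$ and
$\sum_{z\in R}h_z^2-\one_E$ are such functions, because raising $|h_z|$ by one
step raises $h_z^2$ by at least $1$.

By (G2), $m$ is nondecreasing in $\mu$. The phase boundary is therefore
\begin{equation}\label{Dc}
D_c(T)=-2|J|+k_BT\,\mu_c(e^{-K}),
\end{equation}
with a unique Gibbs state for $D<D_c(T)$ and order for $D>D_c(T)$.

Finally, we need a lower bound on local probabilities that does not deteriorate
as $T\to0$. Throughout, $M=\max(s_A,s_B)+1$ and $N=(8M+1)^2$. The \emph{star}
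of $x$ consists of $x$ and its neighbors.

\begin{lemma}\label{local}
Consider on the torus the bond factors of (\ref{weight}), some of which may be
deleted. At each site, let the allowed heights be all heights of that
sublattice in a symmetric subinterval of $[-M,M]$. Suppose that the ratio of
any two single-site weights at a site is at least $q$, where $0<q\le1$. Let $r$
be a height of the sublattice of $x$, let $r'=r\pm\frac12$, and suppose that
all heights of modulus at most $\max(|r|,|r'|)$ are allowed on their
sublattices. Then
\[
P(h_x=r,\ h_y=r'\text{ for all neighbors $y$ of $x$})
\ge\left(\frac q{2M+1}\right)^N.
\]
\end{lemma}

\begin{proof}
Let $(r_v)$ be the prescribed pattern on the star $R$, and let $d$ be the graph
distance. Define
\[
p^-_z=\max_{v\in R}\left[r_v-\tfrac12d(v,z)\right],\qquad
p^+_z=\min_{v\in R}\left[r_v+\tfrac12d(v,z)\right],
\]
and $\Phi(h)=\min(\max(h,p^-),p^+)$. We have $p^-\le p^+$, and both equal the
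pattern on $R$. Both are half-odd on $A$ and integer on $B$, and both change by
exactly $\frac12$ along each bond. Hence $\Phi(h)$ is an allowed configuration
showing the pattern, and $\Phi$ increases no bond difference in absolute value.
So no bond factor decreases.

Only the at most $N$ sites within distance $4M$ of $x$ can change. The weight
of $\Phi(h)$ is thus at least $q^N$ times that of $h$, and each configuration
has at most $(2M+1)^N$ preimages. Summing over $h$ proves the bound.
\end{proof}

For $0\le\mu\le3$ and $b\le1$ we may take $q=e^{-3M^2-2M}$. We denote the
resulting bound by $c$ and set
\begin{equation}\label{constants}
c=\left[(2M+1)e^{3M^2+2M}\right]^{-N},\qquad a=\frac{c}{NM^2}.
\end{equation}
No attempt is made to optimize the constants.

\section{Results and discussion}

The first theorem locates the end of the ordered phase.

\begin{theorem}\label{one}
For every pair $(s_A,s_B)$ the following hold.
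\begin{itemize}
\item[(a)] If $T>0$ and $D\le-2|J|+ak_BT$, the Gibbs state is unique.
\item[(b)] If $0<k_BT\le|J|/3$ and $D\ge-2|J|+2k_BT$, the system is ordered.
\end{itemize}
In particular, order occurs at some positive temperature if and only if
$D>-2|J|$.
\end{theorem}

The second theorem gives the shape of the boundary. Let $\mu_*=\mu_c(0)$ be the
threshold of the confined square-ice model. It depends only on $s$.

\begin{theorem}\label{two}
For every pair $(s_A,s_B)$ we have $0<\mu_*\le\ln(2+2\sqrt2)$, and there are
constants $C,\delta_0>0$ with the following properties.
\begin{itemize}
\item[(a)] For $0<k_BT\le|J|/3$,
\[
\bigl|D_c(T)+2|J|-\mu_*k_BT\bigr|\le C\,k_BT\,e^{-|J|/k_BT}.
\]
\item[(b)] Let $\delta=D/|J|+2$. If $0<\delta<\delta_0$, there is a temperature
$T_c$ such that the system is ordered for all $0<T<T_c$ and has a unique Gibbs
state for all $T>T_c$. As $\delta\downarrow0$,
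\begin{equation}\label{law}
\frac{k_BT_c}{|J|}=\frac{\delta}{\mu_*}
\left[1+\mathcal O\!\left(e^{-\mu_*/\delta}\right)\right].
\end{equation}
\end{itemize}
\end{theorem}

\subsection*{Absence of order at $D=-2|J|$}

We begin with a more general uniqueness statement, which does not require
spin-reversal symmetry.

\begin{proposition}\label{unique}
Let $t_-<t_+$ belong to $\frac12\Z$, and let $\rho$ be positive and log-concave
on $\{t_-,t_-+\frac12,\dots,t_+\}$. Let $h$ take the half-odd values of this
set on $A$ and the integer values on $B$. For every $0<\eps<1$, the model on
$\Z^2$ with weight $\prod_{(x,y)}\eps^{n(h_x-h_y)}\prod_x\rho(h_x)$ has a
unique Gibbs state.
\end{proposition}

\begin{proof}
We use induction on $t_+-t_-$ in steps of $\frac12$. If $t_+-t_-\le1$, one
sublattice is frozen and the heights on the other are independent. Assume now
that $t_+-t_-\ge\frac32$.

\emph{Step 1: two narrower models.} Let $\rho^-$ be the restriction of $\rho$
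to $[t_-,t_+-\frac12]$. Let $\rho^+(t)=\rho^-(t-\frac12)$, which is supported
on $[t_-+\frac12,t_+]$. By induction, these weights have unique Gibbs states
$\nu^-$ and $\nu^+$.

By log-concavity, $\rho^+/\rho$ is nondecreasing on $[t_-,t_+]$. In a finite
volume with maximal boundary values, the $\rho^+$-measure therefore has a
nondecreasing density with respect to the $\rho$-measure, and it dominates that
measure by FKG. Similarly, $\rho^-/\rho$ is nonincreasing, which gives the
opposite comparison for minimal boundary values. In infinite volume the
extremal states of the $\rho$-model thus satisfy the stochastic inequalities
\begin{equation}\label{sandwich}
\nu^-\preceq\pi^-\preceq\pi^+\preceq\nu^+.
\end{equation}

\emph{Step 2: a self-complementary percolation process.} Take independent
samples $\psi^\pm$ of $\nu^\pm$. Their difference $v=\psi^+-\psi^-$ is integer
valued. Put $U=\{x:v_x\ge1\}$.

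Translation by a unit vector $e$ exchanges $A$ and $B$, while adding
$\pm\frac12$ exchanges integer and half-odd heights. The combined map preserves
the bond factors and carries the $\rho^\mp$-model to the $\rho^\pm$-model. By
uniqueness, the pair
\[
\left(\psi^-_{x+e}+\tfrac12,\ \psi^+_{x+e}-\tfrac12\right)_{x\in\Z^2}
\]
has the same law as $(\psi^+,\psi^-)$. Hence $(1-v_{x+e})_x$ has the law of
$v$. In other words, $U$ has the same law as a translate of its complement
$U^c$.

We claim that $U$ almost surely has no infinite nearest-neighbor cluster. Being
unique, $\nu^\pm$ are invariant under quarter turns about the origin and under
translations preserving $A$. They are tail trivial, hence mixing under these
translations, so $U$ is ergodic. It is positively associated, because it is an
increasing function of the independent associated fields $\psi^+$ and
$-\psi^-$. Since $t_+-t_-\ge\frac32$, both $v_x=0$ and $v_x\ge1$ are possible
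at every site. As $\eps>0$, the process $U$ has finite energy. The
Burton--Keane theorem \cite{bk} then shows that each of $U$ and $U^c$ has at
most one infinite cluster.

We now apply Zhang's argument \cite[Sec.~11.3]{grimmett}. If the claim fails,
both $U$ and $U^c$ percolate almost surely. For each side of the square
$[-k,k]^2$, consider the event that an infinite self-avoiding path in $U$
starts on that side and otherwise avoids the square. These four increasing
events have a common probability $p_k$. The probability that all four fail
tends to zero, and it is at least $(1-p_k)^4$ by association. Thus $p_k\to1$,
and the same holds for $U^c$. For large $k$, with positive probability, the
left and right sides have such paths in $U$, and the top and bottom sides have
such paths in $U^c$. The first two paths are joined in $U$, by uniqueness of
its infinite cluster. By planarity, the other two then lie in different
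infinite clusters of $U^c$. This contradiction proves the claim.

\emph{Step 3: disagreement percolation.} Take independent samples $\phi^\pm$ of
$\pi^\pm$. By (\ref{sandwich}), the set $W=\{x:\phi^+_x>\phi^-_x\}$ is
stochastically smaller than $U$. All its clusters are therefore finite.

For a box $\Lambda$, let $Z$ be the union of $\Lambda^c$ and all clusters of
$W\cap\Lambda$ adjacent to $\Lambda^c$. Let $\Gamma$ be the set of sites at
distance at least $2$ from $Z$. On the outer boundary of $\Gamma$ we have
$\phi^+\le\phi^-$. The set $Z$ can be found by exploring inward from
$\Lambda^c$, so the event $\{\Gamma=\Gamma_0\}$ depends only on the heights
outside $\Gamma_0$. Conditionally on this event and on those heights, $\phi^+$
and $\phi^-$ follow finite-volume Gibbs measures of the same model, with the
lower boundary values belonging to $\phi^+$. Consequently
\[
\mathbb E\left[(\phi^+_x-\phi^-_x)\one\{x\in\Gamma\}\right]\le0.
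\]
As $\Lambda\uparrow\Z^2$, we have $P(x\in\Gamma)\to1$, since the clusters of
$W$ are finite. Hence $\pi^+(h_x)\le\pi^-(h_x)$ for every $x$. Together with
$\pi^-\preceq\pi^+$, this gives $\pi^+=\pi^-$.
\end{proof}

For $|s_A-s_B|=\frac12$, the choice $\rho(t)=e^{\mu t^2+\theta t}$ with
$\mu\le0$ and real $\theta$ is admissible. So for $D\le-2|J|$ the mixed spin-1
and spin-3/2 model has no phase coexistence, even in an arbitrary staggered
field.

\subsection*{Linear bounds on the boundary}

\begin{proof}[Proof of Theorem~\ref{one}(a)]
The idea is to trade a positive $\mu$ for additional height levels. Let $s_x$
be the spin length at $x$. On the torus, allow all heights with $|h_x|\le M$,
and replace $e^{\mu h_x^2}$ by
\[
e^{\mu f_x}\,u^{\one_{E_x}},\qquad
f_x=\min(h_x^2,s_x^2),\qquad E_x=\{|h_x|>s_x\},
\]
where $0\le u\le1$. The original model is recovered at $u=0$.

Let $u>0$ and $0\le\mu\le a$. Lemma~\ref{local} with $r=s_x+1$ and
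$r'=s_x+\frac12$ gives $P(E_x)\ge cu^N$. By (G3), the mean of $O$ given
$|h_x|=t\le s_x$ is at most $\av{O\mid E_x}$, and so is $\av O$. Moreover,
$f_x$ is constant on $E_x$ and $0\le f_x\le M^2$. Therefore
\[
\av{O;f_x}\le M^2\bigl(\av{O\mid E_x}-\av O\bigr)
\le\frac{M^2}{cu^N}\av{O;\one_{E_x}}.
\]
Summing over $x$ gives
\[
\partial_\mu\av O\le\frac{M^2}{cu^{N-1}}\,\partial_u\av O.
\]
By (\ref{constants}), $\av O$ is thus nondecreasing in $u$ along the curve
$\mu=a(1-u^N)$. Its value at $(u,\mu)=(0,a)$ is at most its value at $(1,0)$.

The model at $(1,0)$ has constant single-site weight on $[-M,M]$. By
Proposition~\ref{unique}, its zero-field Gibbs state is unique, so its order
parameter (\ref{order}) vanishes. Hence $m(\eps,\mu)=0$ for all $\mu\le a$ and
all $0<\eps<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}(b)]
Use maximal boundary values on finite sets whose outer boundary lies in $A$. By
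(G2) and (G3), the magnetization on $A$ can only decrease if we lower the
boundary values to $\frac12$ and impose $|h_x|\le1$. The sites of $A$ then
carry Ising spins $\sigma=2h$.

Put $\lambda=e^\mu$. Summing over a height on $B$ with $k$ negative neighbors
gives the factor $W_k=1+\lambda(\eps^k+\eps^{4-k})$. Up to a constant, it
equals
$\exp\bigl(K_2\sum_{i<j}\sigma_i\sigma_j+K_4\sigma_1\sigma_2\sigma_3\sigma_4\bigr)$,
where
\[
e^{8K_2}=\frac{W_0}{W_2},\qquad e^{8K_4}=\frac{W_0W_2^3}{W_1^4}.
\]
If $K_2,K_4\ge0$, then (G2) lets us discard all couplings except those between
nearest neighbors of the square lattice $A$. Each such pair shares two sites of
$B$, so its coupling is $2K_2$. This Ising model is ordered when
$e^{4K_2}>1+\sqrt2$ \cite{baxter}. It therefore suffices that
\begin{equation}\label{suff}
W_0W_2^3\ge W_1^4,\qquad W_0>(3+2\sqrt2)\,W_2.
\end{equation}
For $\mu=2$ and $\eps\le e^{-3}$ we have $W_0>8$, $W_1<1.4$ and
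$1\le W_2<1.1$, so (\ref{suff}) holds. Larger $\mu$ are covered by
monotonicity.
\end{proof}

Condition (\ref{suff}) also holds for any fixed $\lambda>2+2\sqrt2$ once $\eps$
is small. Thus
\begin{equation}\label{limsup}
\limsup_{\eps\downarrow0}\mu_c(\eps)\le\ln(2+2\sqrt2).
\end{equation}

\subsection*{Limiting slope and absence of reentrance}

Theorem~\ref{one} confines the boundary to a wedge, but it still allows
oscillations inside the wedge. They are ruled out by the following estimate.

\begin{proposition}\label{deriv}
There is a constant $C=C(s_A,s_B)$ such that, on every torus of even side
$\ell\ge4$,
\[
|\partial_\eps\av O|\le C\,\partial_\mu\av O
\qquad(0<\eps\le e^{-3},\ 0\le\mu\le3,\ 0<b\le1).
\]
\end{proposition}

\begin{proof}
Every bond belongs to exactly one star with center in $X$. Fix $x\in X$, with
neighbors $y_1,\dots,y_4$, and put
\[
n_x=\sum_in(h_x-h_{y_i})\le8M^2,\qquad
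V_x=\av{O;h_x^2}+\sum_i\av{O;h_{y_i}^2}.
\]
Let $\av\cdot'$ denote the ferromagnetic system with the factor $\eps^{n_x}$
deleted. In this system $h_x$ is symmetric and independent of the other
heights. Note that $O$ does not involve $h_x$. With $\bar O=\av O$,
\begin{equation}\label{der}
\partial_\eps\av O=\sum_{x\in X}
\frac{\av{(O-\bar O)\,n_x\eps^{n_x-1}}'}{\av{\eps^{n_x}}'}.
\end{equation}
Each denominator is at least the primed probability that $n_x=0$, which is at
least $c$ by Lemma~\ref{local}.

We compare the numerator with the gap between two extreme conditional means.
Let $O_0$ be the primed mean of $O$ given that all $|h_{y_i}|$ are minimal. Let
$O_1$ be the primed mean given that all $|h_{y_i}|=s$ and that the four signs
agree. Put $I=O_1-O_0$. Then we have the following bound.
\begin{quote}
$(\ast)$ Fix any values of the $|h_{y_i}|$, and require any collection of even
products of the signs of the nonzero $h_{y_i}$ to equal $+1$. The resulting
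primed mean of $O$ lies in $[O_0,O_1]$.
\end{quote}
For the lower bound, remove the sign conditions by (G2) and lower the absolute
values by (G3). For the upper bound, insert the factor
$\exp(\gamma\sum_{i<j}\sgn h_{y_i}\sgn h_{y_j})$ and let $\gamma\to\infty$. By
(G2) this can only raise the mean, and it makes the earlier sign conditions
redundant. Raising the absolute values to $s$ then gives $O_1$, by (G3) applied
at finite $\gamma$.

\emph{Step 1: $I\le40V_x/c$.} Let $G_0$ be the event that all five absolute
values on the star are minimal. Let $G_1$ be the event that all $|h_{y_i}|=s$
and $|h_x|\ge s+\frac12$. Both have probability at least $c$ by
Lemma~\ref{local}. On $G_0$ each of the four bonds has an endpoint of height
zero, so $\av{O\mid G_0}=O_0$. Applying (G4) to $G_0^c$ and to $G_1$ gives
\begin{equation}\label{gaps}
0\le\bar O-O_0\le V_x/c,\qquad 0\le\av{O\mid G_1}-\bar O\le V_x/c.
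\end{equation}

Given $G_1$ and $|h_x|=t$, the factor $\eps^{n_x}$ is proportional to
\[
\prod_{i=1}^4\bigl[\eta+(1-\eta)\chi_i\bigr],\qquad
\chi_i=\tfrac12(1+\sgn h_x\sgn h_{y_i}),
\]
where $\eta=e^{-2Kst}\le e^{-3}$ because $st\ge\frac12$. Expanding the product
represents the conditional measure as a mixture. After the sign of $h_x$ is
summed out, each component is of the type in $(\ast)$. The component containing
all four $\chi_i$ has mean $O_1$. By (G1), the primed conditional mean of
$\chi_1\chi_2\chi_3\chi_4$ is at least $1/16$, while the whole product is at
most $1$. This component therefore has weight at least $(1-\eta)^4/16>1/20$.
Averaging over $t$, we obtain
\[
O_0+I/20\le\av{O\mid G_1}\le O_1.
\]
With (\ref{gaps}), this proves $I\le40V_x/c$, and also $\bar O\in[O_0,O_1]$.

\emph{Step 2: the numerator in (\ref{der}).} Averaging $n_x\eps^{n_x-1}$ over
$h_x$ gives a function of $h_{y_1},\dots,h_{y_4}$ that is even under their
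simultaneous reversal. It lies in $[0,8M^2]$, since $n_x$ is a nonnegative
integer. Fix the four absolute values. The function is then a linear
combination of at most eight even products $\sigma_Q$ of the nonzero signs,
including the empty product. The coefficients have modulus at most $8M^2$.

Write $\sigma_Q=2\cdot\one\{\sigma_Q=1\}-1$. By $(\ast)$ and
$\bar O\in[O_0,O_1]$, the primed conditional mean of $(O-\bar O)\sigma_Q$ has
modulus at most $3I$. The numerator in (\ref{der}) therefore has modulus at
most $192M^2I\le7680M^2V_x/c$.

Finally, each site lies in at most four of the stars, so (G1) gives
$\sum_{x\in X}V_x\le4\,\partial_\mu\av O$. The proposition follows with
$C=30720M^2/c^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
On a fixed torus, $\av O$ is continuous at $\eps=0$. Integrate
Proposition~\ref{deriv} along a segment of the rectangle
$[0,e^{-3}]\times[0,3]$, and take the limits in (\ref{order}). For two points
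of this rectangle we obtain
\begin{equation}\label{compare}
\mu'-\mu\ge C|\eps'-\eps|\quad\Longrightarrow\quad
m(\eps',\mu')\ge m(\eps,\mu).
\end{equation}
Theorem~\ref{one} gives $a\le\mu_c(\eps)\le2$ for $0<\eps\le e^{-3}$. Comparing
$\eps=0$ with arbitrarily small positive values in (\ref{compare}) gives
$a\le\mu_*\le2$ as well. All these thresholds lie in the interior of $[0,3]$.
So (\ref{compare}) yields
\begin{equation}\label{lip}
|\mu_c(\eps)-\mu_c(\eps')|\le C|\eps-\eps'|\qquad(0\le\eps,\eps'\le e^{-3}),
\end{equation}
first when $C|\eps-\eps'|<1$, and then in general by subdivision. The case
$\eps'=0$, inserted in (\ref{Dc}), proves (a). Together with (\ref{limsup}), it
also gives the upper bound on $\mu_*$.

For (b), put $g(K)=\mu_c(e^{-K})/K$. Since $\mu=K\delta$, the system is ordered
if $\delta>g(K)$ and has a unique Gibbs state if $\delta<g(K)$. By (\ref{lip}),
$g$ is locally Lipschitz for $K\ge3$, and almost everywhere
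\[
g'(K)\le\frac{CKe^{-K}-a}{K^2}.
\]
Choose $K_0\ge3$ with $CK_0e^{-K_0}<a$. Then $g$ decreases strictly and
continuously to zero on $[K_0,\infty)$. For $0<K\le K_0$, Theorem~\ref{one}(a)
gives $g(K)\ge a/K_0$. Set $\delta_0=a/K_0$. For $0<\delta<\delta_0$ there is
then exactly one $K_c$ with $g(K_c)=\delta$. Moreover, $g>\delta$ on $(0,K_c)$
and $g<\delta$ on $(K_c,\infty)$. This proves the existence of $T_c$.

By (\ref{lip}), $\delta K_c=\mu_*+\mathcal O(e^{-K_c})$. Since
$K_c\ge a/\delta$, we have $e^{-K_c}/\delta\to0$, so $K_c=\mu_*/\delta+o(1)$.
Substituting this into the error term gives (\ref{law}).
\end{proof}

\subsection*{Comparison with earlier results}

Theorems~\ref{one}(a) and~\ref{two}(b) exclude reentrance for every
$D<(-2+\delta_0)|J|$, at all temperatures. They also show that the boundary,
which looks almost vertical in simulations \cite{silva}, meets the $D$ axis
with the finite slope $1/\mu_*$. The MC critical point
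$(D/|J|,k_BT/|J|)=(-1.9975,0.1)$ of \cite{zb} corresponds to $\mu=0.025$ and
$\eps=e^{-10}$. This suggests a slope near $40$ for $s=1$. That number is only
an estimate, since our constant $C$ is too large to certify it. By contrast,
the equality of the slopes for the mixtures $(1,\frac32)$, $(1,\frac52)$,
$(1,\frac72),\dots$ is exact.

It is instructive to see how an approximation that ignores lattice loops fails
here. Take the mixed spin-1 and spin-3/2 model on the Bethe lattice of
coordination four, at $\eps=\mu=0$. Let $\xi$ and $\zeta$ be the cavity weights
of the heights $+1$ and $-1$ relative to $0$. Two steps of the recursion give
\[
\xi'=\left[\frac{(1+\xi)^3+\xi^3}{(1+\xi)^3+(1+\zeta)^3}\right]^3,
\]
and $\zeta'$ is obtained by exchanging $\xi$ and $\zeta$. Any paramagnetic
fixed point $\xi=\zeta$ has $\xi>1/8$. Its antisymmetric eigenvalue is
\[
9\xi\,\frac{(1+\xi)^2+\xi^2}{(1+\xi)^3+\xi^3}>\frac{9\xi}{1+\xi}>1.
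\]
The paramagnetic Bethe solution is therefore unstable at $D=-2|J|$ as $T\to0$.
This is consistent with the CVT reentrance. On the square lattice, such order
is forbidden by the planar argument in Proposition~\ref{unique}.

\subsection*{The honeycomb lattice}

Both theorems hold on the honeycomb lattice if the end point $-2|J|$ is
replaced by $-\frac32|J|$, also in the definitions of $\mu$ and $\delta$. Three
changes are needed.

First, in Proposition~\ref{unique} the translation by $e$ is replaced by the
inversion through the midpoint of a bond, which exchanges $A$ and $B$.

Second, Zhang's argument is replaced by Sheffield's non-coexistence theorem
\cite[Ch.~9]{sheffield}, in the form used in \cite{lammers}. It states that,
for an ergodic, translation-invariant and positively associated site
percolation on a doubly periodic planar graph, the occupied set and its
complement cannot both have a unique infinite cluster.

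Third, summing over $B$ in Theorem~\ref{one}(b) gives a triangular Ising model
with
\[
e^{4K_2}=\frac{1+\lambda(1+\eps^3)}{1+\lambda(\eps+\eps^2)}.
\]
It is ordered when this ratio exceeds $3$ \cite{baxter}. That is the case for
$\mu=2$ and $\eps\le e^{-3}$, and also for any $\lambda>2$ when $\eps$ is
small.

Lemma~\ref{local} and Proposition~\ref{deriv} hold with the same constants for
stars with three bonds. The remaining arguments are unchanged and give
$0<\mu_*\le\ln2$ for this lattice.

\section{Conclusions}

We have determined how the ordered phase of the mixed spin-1 and spin-3/2 Ising
ferrimagnet ends. On the square lattice, order exists at some positive
temperature exactly when $D>-2|J|$. Near that value there is a single
order-disorder temperature, and it vanishes linearly with an exponentially
small correction. The absence of the CVT reentrance, previously supported by
simulations, is thus proved down to arbitrarily low temperatures. The same
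holds for every integer and half-odd-integer mixture, and on the honeycomb
lattice with the end point $-\frac32|J|$. On each lattice the limiting slope is
fixed by the smaller spin alone.

We have not proved that the transition is continuous, nor that the boundary is
monotone far from its end point. The absence of a tricritical point and of a
first-order line inside the ordered phase still rests on simulations
\cite{zb,silva}, as does the multicompensation behavior.

\end{document}
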